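\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\newcommand{\C}{\mathscr C}
\newcommand{\sT}{\mathscr T}
\newcommand{\sF}{\mathscr F}
\newcommand{\sV}{\mathscr V}
\newcommand{\sO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\cP}{\mathcal P}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bF}{\mathbf F}
\newcommand{\Hk}{\mathbf{Hk}}
\newcommand{\Ex}{\mathbf{Ex}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Cadm}{\Corr^{\mathsf{adm}}}
\newcommand{\Csm}{\Corr^{\mathsf{sm}}}
\newcommand{\Cqc}{\Corr^{\mathsf{qc}}}
\newcommand{\Cohb}{\mathsf{Coh}^{\mathsf b}}
\newcommand{\Cpro}{\Cohb_{\mathsf{pro}}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\RHom}{\mathsf{RHom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tot}{\mathsf{Tot}}
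\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\sfH}{\mathsf H}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\fcolim}{\text{``colim''}}
\DeclareMathOperator*{\flim}{\text{``lim''}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\thepart}{\Roman{part}}

\title[Hall algebra representations as subquotients]{Representations of cohomological and categorical Hall algebras via torsion pairs: a proof by subquotients}
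\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaconescu, Porta and Sala attach to a torsion pair a Hall algebra of torsion objects, with a left and a right representation on the stack of torsion-free objects. We give a short proof of their theorem, in its categorical and homological forms. Torsion-free objects are convex for the preorder defined by morphisms with torsion cofiber. Consequently both representations are subquotients of the regular ones, and they inherit all higher coherences. No tilting and no relative $2$-Segal space is needed.

The convolution formulas for the actions only make sense under a finiteness condition, which the original paper deduces from its hypotheses. We show by an example that this deduction fails, and we construct the actions whenever the condition holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

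\subsection{How does a Hall algebra act from both sides?}

A \emph{cohomological Hall algebra} (COHA) is the Borel--Moore homology of a moduli stack of objects, with the product obtained by pulling back to the stack of extensions and pushing forward. Using coherent complexes instead of homology gives a \emph{categorical Hall algebra} (CatHA) \cite{PS}. These algebras act by Hecke modifications
\[
0\longrightarrow E_0\longrightarrow E_1\longrightarrow T\longrightarrow 0\ ,
\]
and one can go either from $E_0$ to $E_1$ or from $E_1$ to $E_0$.

For sheaves on a surface, Kapranov and Vasserot obtained the first action from the notion of Hecke pattern \cite[\S5]{KV}. For zero-dimensional $T$, operators in both directions were studied by Negu\c t \cite{Neg}, Toda \cite{Toda} and Mellit--Minets--Schiffmann--Vasserot \cite{MMSV}. The main theorem of Diaconescu, Porta and Sala \cite[\S1.4 and \S II.5.3]{DPS} produces both actions from a torsion pair. Their method has since been applied to Quot spaces on curves \cite{Gia}. The aim of this paper is to simplify the proof of that theorem.

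\subsection{Representations attached to a torsion pair}

Throughout, $k$ is a field of characteristic zero and $\C$ is a compactly generated $k$-linear stable $\infty$-category of finite type. We fix a $t$-structure on $\C$ and a torsion pair $(\sT,\sF)$ on its heart $\C^\heartsuit$. We write $\Theta=\mathsf S^!_\C[2]$, where $\mathsf S^!_\C$ is the left Serre functor, also called the inverse dualizing functor.

Let $\bM$ be the moduli stack of objects of $\C$ \cite{TV}. For a connective commutative $k$-algebra $A$, its $A$-points are the \emph{pseudo-perfect} $X\in\C_A=\C\otimes_k\mathsf{Mod}_A$. These are the objects such that $\RHom_\C(G,X)$ is a perfect $A$-module for every compact $G\in\C$. Define $\bT,\bF\subset\bM$ by
\begin{align*}
\bT(A)&=\{X\mid N\otimes_AX\in\sT\text{ for every discrete $A$-module }N\}\ ,\\
\bF(A)&=\{X\mid N\otimes_AX\in\sF\text{ for every discrete $A$-module }N\}\ ,
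\end{align*}
where $N\otimes_AX$ is regarded as an object of $\C$. Let $\Ex$ be the stack of fiber sequences $T'\to T\to T''$ with all terms in $\bT$. Let $\Hk$ be the stack of fiber sequences $E_0\to E_1\to T$ with $E_0,E_1\in\bF$ and $T\in\bT$. There are three correspondences:
\begin{align}
\bT\times\bT&\xleftarrow{\ p=(T'',T')\ }\Ex\xrightarrow{\ q=T\ }\bT\ ,\label{eq:prod}\\
\bT\times\bF&\xleftarrow{\ p_\ell=(T,E_0)\ }\Hk\xrightarrow{\ t=E_1\ }\bF\ ,\label{eq:left}\\
\bF\times\bT&\xleftarrow{\ p_r=(E_1,T)\ }\Hk\xrightarrow{\ s=E_0\ }\bF\ .\label{eq:right}
\end{align}

Below, \emph{proper} means representable by proper algebraic spaces. Following \cite{DPS}, a morphism is \emph{locally rpas} if it is proper on each connected component of its source. It is \emph{finitely connected} if the preimage of each connected component has finitely many components.

\begin{assumption}\label{ass}
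\hfill
\begin{enumerate}
\item $\bT$ and $\bF$ are open in $\bM$.
\item $\Theta(\sT)\subset\sT$ and $\Theta(\sF)\subset\C^\heartsuit$.
\item The morphisms $q$, $s$ and $t$ are locally rpas.
\end{enumerate}
\end{assumption}

Let $\sfH$ denote $G_0$, Borel--Moore homology, or any of the motivic theories of Example~\ref{ex:homology}. For a stack with a decomposition $X=\bigsqcup_\lambda X_\lambda$ into open and closed substacks, set
\begin{equation}\label{eq:completion}
\Cpro(X)=\bigoplus_\lambda\,\flim_{U\subset X_\lambda}\Cohb(U)\ ,\qquad
\sfH(X)=\bigoplus_\lambda\,\lim_{U\subset X_\lambda}\sfH(U)\ .
\end{equation}
Here $U$ runs through the quasi-compact open substacks, and the first sum is formal. Unless stated otherwise the $X_\lambda$ are the connected components, as in \cite[\S II.1.5]{DPS}. The direct sum is what permits pushforward along a locally rpas morphism.

\begin{theoremintro}[Theorem~\ref{thm:main}]\label{thm:A}
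Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}
\item In the $\infty$-category of correspondences, \eqref{eq:prod} makes $\bT$ an $\mathbb E_1$-algebra, while \eqref{eq:left} and \eqref{eq:right} make $\bF$ a left and a right $\bT$-module. The morphisms $p$, $p_\ell$, $p_r$ are quasi-compact and derived lci.
\item Convolution makes $\Cpro(\bT)$ an $\mathbb E_1$-monoidal stable pro-$\infty$-category, and $\sfH(\bT)$ a unital associative algebra.
\item The formulas $t_*p_\ell^*(-\boxtimes-)$ and $s_*p_r^*(-\boxtimes-)$ make $\Cpro(\bF)$ and $\sfH(\bF)$ left and right modules over these algebras, whenever the pullbacks are defined in the sense of \cite{DPS}: that is, when $p_\ell$, respectively $p_r$, is finitely connected.
\end{enumerate}
\end{theoremintro}

\begin{remark}[Hypotheses]
The hypotheses of \cite{DPS} imply Assumption~\ref{ass}. The intersection of $\C^\heartsuit$ with the tilted heart is $\sT$, and its intersection with the shift by $-1$ of the tilted heart is $\sF$. Hence $\bT$ and $\bF$ are the stacks $\mathbf{Coh}_{\sT}(\C,\tau)$ and $\mathbf{Coh}_{\sF}(\C,\tau)$ of \emph{loc.\ cit.}, which are assumed open. The functor $\Theta$ is assumed $t$-exact for both $t$-structures, which gives (2). Finally, $q,t,s$ are the maps $\partial_1,\varpi_0,\varpi_1$ assumed there to be locally rpas; for $s$, rotate to $T\to E_0[1]\to E_1[1]$. The other hypotheses, such as compact generation of $\sT$ and $\C^\heartsuit$, are not needed. Our convention on $k$ is that of \cite[\S\S1.3--1.4 and \S II.1]{DPS}.
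\end{remark}

\begin{remark}[Finiteness]
The proviso in Theorem~\ref{thm:A}(3) does not appear in the statement in \cite{DPS}. Finite connectedness is inferred in \S II.5.2 of that paper by restricting to an open substack, but the property is not stable under this operation. In \S\ref{sec:example} we give an example satisfying all the hypotheses of \cite{DPS} in which the right convolution does not preserve the direct sums \eqref{eq:completion}. Thus the proviso cannot simply be omitted. Theorem~\ref{thm:main} replaces it by a weaker condition and allows coarser decompositions of $\bF$, which restores both actions in the example.
\end{remark}

\subsection{Why is the proof shorter?}

The proof in \cite{DPS} passes through relative $2$-Segal objects, a theory of $1$-coskeletal morphisms used to restrict them, and G\"odicke's theorem on modules in spans \cite{God}. For the right action it repeats the construction in the tilted heart, whose openness must first be established.

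Here we only use that $\bM$ is an algebra in correspondences. Write $E\preceq E'$ if there is a morphism $E\to E'$ with cofiber in $\bT$. The objects lying above a point of $\bF$ form a left $\bT$-submodule of $\bM$. The objects lying below one form, after a shift, a right submodule. An object lying both above and below belongs to $\bF$, and this says exactly that $\bF$ is a quotient of each submodule. One application of Serre duality then gives the three lci conditions, and the Yoneda embedding handles non-quasi-compact stacks for all realizations at once.

Several ingredients are borrowed. Lemma~\ref{lem:subquotient} is folklore, modelled on \cite[\S2.2.1]{HA}. Convexity is familiar from incidence algebras, and the algebra maps induced by simplicial maps are studied in \cite{GKT}. The use of total spaces and Serre duality comes from \cite{PS,DPS}, as do the completions \eqref{eq:completion}. The description of one Hecke stack from either end appears, for zero-dimensional $T$, in \cite{Neg,Toda,MMSV}.

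\subsection*{Outline}
Part~\ref{part:1} constructs the algebra and its two modules in correspondences. Part~\ref{part:2} checks the geometric conditions, linearizes, and proves Theorem~\ref{thm:A}. Part~\ref{part:3} discusses the finiteness condition and is not used in the proof.

\subsection*{Notation}
All stacks and fiber products are derived. A \emph{geometric stack} is a quasi-separated derived Artin $1$-stack locally almost of finite type over $k$. Amplitudes are cohomological. We enlarge the universe when necessary.

\setcounter{section}{0}
\numberwithin{section}{part}

\part{Subquotients of the regular representations}\label{part:1}

This part is formal, and does not use Assumption~\ref{ass}.

\section{Subalgebras and quotient algebras}

\begin{lemma}\label{lem:subquotient}
Let $\cP$ be an $\infty$-operad and let $(A_c)$, indexed by the colors $c$, be a $\cP$-algebra in a symmetric monoidal $\infty$-category $\sV$. Suppose given one of the following.
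\begin{enumerate}
\item Monomorphisms $u_c\colon B_c\to A_c$ such that, for every operation, the composite $\bigotimes B_{c_i}\to\bigotimes A_{c_i}\to A_c$ factors through $u_c$.
\item Morphisms $u_c\colon A_c\to B_c$, all of whose tensor products are epimorphisms, such that for every operation the composite $\bigotimes A_{c_i}\to A_c\to B_c$ factors through $\bigotimes u_{c_i}$.
\end{enumerate}
Then $(B_c)$ is a $\cP$-algebra, whose operations are these factorizations.
\end{lemma}

\begin{proof}
Give $\mathsf{Fun}(\Delta^1,\sV)$ the pointwise tensor product. Form the $\infty$-operad $\cP\times_\sV\mathsf{Fun}(\Delta^1,\sV)$, using the target functor in case (1) and the source functor in case (2). Let $\cP'$ be its full suboperad on the colors $(c,u_c)$.

The fiber of $\cP'\to\cP$ over an operation is the space of factorizations in the statement. It is nonempty by hypothesis, hence contractible by the definition of monomorphism or epimorphism. Thus $\cP'\to\cP$ is an equivalence. Compose its inverse with evaluation at the other end of $\Delta^1$.
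\end{proof}

Factorizations can be composed, so it is enough to check the hypothesis on generating operations.

Let $\Corr$ be the $\infty$-category of correspondences of prestacks over $k$, with the symmetric monoidal structure induced by products. The space $\Map_\Corr(X,Y)$ is the $\infty$-groupoid of prestacks over $X\times Y$. A subprestack $j\colon U\hookrightarrow Y$ gives two morphisms
\[
j_!=(U=U\hookrightarrow Y)\colon U\longrightarrow Y\ ,\qquad j^*=(Y\hookleftarrow U=U)\colon Y\longrightarrow U\ .
\]

\begin{lemma}\label{lem:mono}
The morphism $j_!$ is a monomorphism, and a correspondence to $Y$ factors through it if and only if its right leg factors through $U$. The morphism $j^*$ is an epimorphism, and a correspondence from $Y$ factors through it if and only if its left leg factors through $U$.
\end{lemma}

\begin{proof}
In both cases, composition is the functor from prestacks over $X\times U$ to prestacks over $X\times Y$. It is fully faithful, with the stated image.
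\end{proof}

Note that a tensor product of morphisms of the form $j^*$ is again of this form.

\section{Convexity and the two actions}

\begin{recollection}[The Hall algebra of all objects]\label{rec:hall}
The Waldhausen construction of a stable $\infty$-category is a unital $2$-Segal space \cite[Theorem~7.3.3]{DK}. A unital $2$-Segal object $X_\bullet$ of a complete $\infty$-category makes $X_1$ an $\mathbb E_1$-algebra in correspondences, with product $X_1\times X_1\leftarrow X_2\to X_1$ and unit $*\leftarrow X_0\to X_1$ \cite[Theorem~1]{Stern}.

Pseudo-perfect objects of $\C_A$ form a stable $\infty$-category, functorially in $A$. Hence $\bM$ is an algebra in $\Corr$. Its unit is the zero object. Its product is given by the stack of fiber sequences $X'\to X\to X''$, with legs $(X'',X')$ and $X$.
\end{recollection}

Since $\sT$ is closed under extensions in $\C$, so is $\bT(A)$ in $\C_A$. It also contains $0$. For $E,E'\in\bM(A)$, write $E\preceq E'$ if some morphism $E\to E'$ has cofiber in $\bT(A)$. By the octahedral axiom this is a preorder, and it is preserved by base change. We obtain subprestacks of $\bM$:
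\begin{align*}
\bF^+(A)&=\{E\mid E_0\preceq E\text{ for some }E_0\in\bF(A)\}\ ,\\
\bF^-(A)&=\{E\mid E\preceq E_1\text{ for some }E_1\in\bF(A)\}\ .
\end{align*}
They need not be geometric, or even satisfy descent.

\begin{lemma}[Convexity]\label{lem:convex}
We have $\bF^+\cap\bF^-=\bF$.
\end{lemma}

\begin{proof}
One inclusion is clear. Conversely, take fiber sequences $E_0\to E\to T$ and $E\to E_1\to T'$ with $E_0,E_1\in\bF(A)$ and $T,T'\in\bT(A)$. Tensor them with a discrete $A$-module $N$. The first shows that $N\otimes_AE$ lies in $\C^\heartsuit$. The second is then a short exact sequence in $\C^\heartsuit$. So $N\otimes_AE$ is a subobject of $N\otimes_AE_1\in\sF$, and it lies in $\sF$.
\end{proof}

\begin{proposition}\label{prop:modules}
In $\Corr$, the prestack $\bT$ is an $\mathbb E_1$-algebra with product \eqref{eq:prod} and unit the zero object. Moreover, $\bF$ is a left $\bT$-module via \eqref{eq:left} and a right $\bT$-module via \eqref{eq:right}.
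\end{proposition}

\begin{proof}
Let $\cP$ be the three-colored operad whose algebras consist of an associative algebra, a left module and a right module. It is generated by the unit, the product and the two actions. Start from the $\cP$-algebra $(\bM,\bM,\bM)$ given by the regular representations.

\emph{Step 1: the subobject $(\bT,\bF^+,\bF^-[1])$.} We already know that $\bT$ contains $0$ and is closed under extensions. If $E\to E'\to T$ is a fiber sequence with $E\in\bF^+$ and $T\in\bT$, then $E\preceq E'$, so $E'\in\bF^+$. A fiber sequence $T\to E'[1]\to E[1]$ is the same thing as a fiber sequence $E'\to E\to T$. If $E\in\bF^-$ and $T\in\bT$, it gives $E'\in\bF^-$. By Lemmas~\ref{lem:mono} and~\ref{lem:subquotient}(1), the triple is a $\cP$-algebra.

Identify $\bF^-[1]$ with $\bF^-$. Both actions are now given by fiber sequences $E_0\to E_1\to T$ with $T\in\bT$. The left action has input $(T,E_0)$, with $E_0\in\bF^+$, and output $E_1$. The right action has input $(E_1,T)$, with $E_1\in\bF^-$, and output $E_0$.

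\emph{Step 2: the quotient $(\bT,\bF,\bF)$.} Take the identity of $\bT$ and the morphisms $j^*\colon\bF^\pm\to\bF$. Composing an action with $j^*$ imposes that its output lies in $\bF$. For the left action, $E_1\in\bF$ forces $E_0\in\bF^+\cap\bF^-$. For the right action, $E_0\in\bF$ forces $E_1\in\bF^+\cap\bF^-$. By Lemma~\ref{lem:convex}, the input lies in $\bF$ in both cases. Lemmas~\ref{lem:mono} and~\ref{lem:subquotient}(2) apply, and the resulting actions are \eqref{eq:left} and \eqref{eq:right}.
\end{proof}

\part{COHAs, CatHAs, and their representations: Linearization}\label{part:2}

In this part we pass from Proposition~\ref{prop:modules} to sheaves and homology. Assumption~\ref{ass} is in force.

\section{The geometry of the three correspondences}

\begin{recollection}\label{rec:geometry}
We use the following standard facts.
\begin{enumerate}
\item The stack $\bM$ is a union of open higher Artin substacks locally of finite presentation over $k$. The category $\C$ is smooth, so pseudo-perfect objects of $\C_A$ are compact \cite[Theorem~3.6, Proposition~2.14, Lemma~2.8]{TV}. In particular the modules $\RHom_{\C_A}(X,Y)$ form a perfect complex on $\bM\times\bM$.
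\item For pseudo-perfect $X,Y\in\C$ one has $\RHom(X,Y)^\vee\simeq\RHom(\mathsf S^!_\C Y,X)$ \cite[Corollary~2.5]{BD}. In other words,
\[
\Ext^i(X,Y)^\vee\simeq\Hom(\Theta Y,X[2-i])\ .
\]
\item A perfect complex $P$ on a stack $B$ has a total space $\Tot(P)\to B$, whose points over $x\in B(A)$ form the space $\Omega^\infty(x^*P)$. It is a relative higher Artin stack of finite presentation, and its cotangent complex is the pullback of $P^\vee$ \cite[\S3.3]{Toen}. Thus it is derived lci if $P$ has tor-amplitude $\leqslant1$. It is affine if $P$ has tor-amplitude $\geqslant0$.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:amplitude}
The complex $\RHom(X,Y)$ has tor-amplitude $[0,2]$ when each of $X,Y$ ranges over $\bT$ or over $\bF$. For $(X,Y)\in\bF\times\bT$ it has tor-amplitude $[0,1]$.
\end{lemma}

\begin{proof}
It suffices to check at points with values in a finite extension $\kappa$ of $k$. As $\kappa/k$ is separable, $X$ is a retract of $\kappa\otimes_kX$ in $\C_\kappa$. Hence $\RHom_{\C_\kappa}(X,Y)$ is a retract of $\RHom_\C(X,Y)$. The objects $X,Y$ remain pseudo-perfect in $\C$, so we may assume $\kappa=k$.

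Now $X$, $Y$ and $\Theta Y$ lie in $\C^\heartsuit$. Thus $\Ext^i(X,Y)$ vanishes for $i<0$, and by duality for $i>2$. If $X\in\sF$ and $Y\in\sT$, then $\Ext^2(X,Y)^\vee=\Hom(\Theta Y,X)=0$, because $\Theta Y\in\sT$.
\end{proof}

\begin{proposition}\label{prop:geometry}
The stacks $\bT$, $\bF$, $\Ex$, $\Hk$ are geometric, and $p$, $p_\ell$, $p_r$ are quasi-compact and derived lci. Moreover, $p$ is finitely connected, and the zero object $\mathsf{Spec}(k)\to\bT$ is an open and closed immersion.
\end{proposition}

\begin{proof}
The diagonal of $\bT$ or of $\bF$ is open in $\Tot(\RHom(X,Y))$, so it is quasi-affine by Lemma~\ref{lem:amplitude}. Being open in $\bM$, these two stacks are therefore geometric. So are $\Ex$ and $\Hk$, which are locally rpas over them.

A fiber sequence is determined by any one of the three morphisms of its triangle. Since $\bT$ is closed under extensions and $\bF$ is open in $\bM$, we see that:
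\begin{itemize}
\item $p$ identifies $\Ex$ with $\Tot(\RHom(T'',T')[1])$;
\item $p_\ell$ identifies $\Hk$ with an open substack of $\Tot(\RHom(T,E_0)[1])$;
\item $p_r$ identifies $\Hk$ with an open substack of $\Tot(\RHom(E_1,T))$.
\end{itemize}
All three complexes have tor-amplitude $\leqslant1$, so the three maps are derived lci. They are quasi-compact, since all stacks involved are locally noetherian. Scaling by $\mathbb A^1$ joins any point of a total space to the zero section, so $p$ induces a bijection on connected components.

The zero object is the open substack of $\bT$ where the perfect complex $\RHom(T,T)$ vanishes. Let $A$ be a domain with fraction field $K$, and let $T\in\bT(A)$. The fiber sequence $T\to K\otimes_AT\to(K/A)\otimes_AT$ lies in $\C^\heartsuit$, so $K\otimes_AT=0$ implies $T=0$. Hence, in any smooth chart, this open substack contains every irreducible component that it meets. It is therefore closed.
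\end{proof}

\section{Homological invariants}

\subsection{The quasi-compact case}

Let $\Cqc\subset\Corr$ consist of the quasi-compact geometric stacks, and of the correspondences with derived lci left leg and proper right leg. A \emph{realization} is a lax monoidal functor $R\colon\Cqc\to\sV$ to a monoidal $\infty$-category. The two examples below are also the starting point of \cite{DPS}.

\begin{example}[Homology]\label{ex:homology}
Take a motivic formalism $\mathbf D$, an oriented commutative algebra $\mathcal A\in\mathbf D(k)$, and a subgroup $\Gamma\subset\mathsf{Pic}(\mathbf D(k))$ closed under Thom twists. For $a\colon U\to\mathsf{Spec}(k)$, put
\[
\sfH(U)=\bigoplus_{\mathcal L\in\Gamma}\pi_0\Map(a^*\mathcal L,a^!\mathcal A)\ .
\]
Khan constructs on these groups proper pushforwards, Gysin pullbacks along derived lci maps, and exterior products. They are compatible with composition, base change and products \cite[\S\S2--3, in particular Theorems~3.12 and~3.13]{Khan}. The orientation and the sum over $\Gamma$ absorb the twist in the Gysin map. As the target is an ordinary category, these identities say that $\sfH$ is a realization. This covers Borel--Moore homology and $G_0$ as understood in \cite{DPS}.
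\end{example}

\begin{example}[{Coherent complexes, cf.\ \cite[\S4.2]{PS}}]\label{ex:coh}
Let $\mathscr S$ have finite limits, and let $P$ be a class of morphisms containing the equivalences and stable under composition, base change and diagonals. Let $D\colon\mathscr S^{\mathsf{op}}\to\mathsf{CAlg}(\mathsf{Cat}_\infty)$ be such that, for $f\in P$, the functor $f^*$ has a right adjoint satisfying base change and the projection formula. Then $D$ extends to a lax symmetric monoidal functor on correspondences with right leg in $P$; see \cite[\S4.4]{Mac} or \cite[Theorem~B]{CLL}.

This applies to $\QCoh$ and proper morphisms. The full subcategories $\Cohb\subset\QCoh$ are preserved by exterior products over a field, by pullbacks of finite tor-amplitude, and by proper pushforwards \cite[Theorem~5.6.0.2]{SAG}. By Lemma~\ref{lem:subquotient}(1), with $\cP=\Cqc$, the functor $\Cohb$ is a realization. All operations are exact in each variable, so it takes values in small idempotent complete stable $\infty$-categories with their tensor product.
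\end{example}

\subsection{The general case}

A \emph{decomposed stack} is a geometric stack with a decomposition $X=\bigsqcup X_\lambda$ into open and closed \emph{pieces}. A finite union of pieces is called \emph{small}. A product is decomposed by the products of the pieces.

\begin{definition}
A correspondence $X\xleftarrow{f}Z\xrightarrow{g}Y$ between decomposed stacks is \emph{admissible} if $f$ is derived lci and, for every $\lambda$, the morphism $g\colon f^{-1}(X_\lambda)\to Y$ is proper and factors through a small substack.
\end{definition}

\begin{lemma}\label{lem:fconn}
Let $X$ be a finite product of stacks decomposed into connected components, and let $Y$ be decomposed into connected components. If $f$ is derived lci and finitely connected, and $g$ is locally rpas, then $X\xleftarrow{f}Z\xrightarrow{g}Y$ is admissible.
\end{lemma}

\begin{proof}
A connected geometric stack has a point over a finite Galois extension of $k$. Over that extension it has finitely many components. Each has a rational point, and so is geometrically connected. It follows that each piece $X_\lambda$ has finitely many components, and then so does $f^{-1}(X_\lambda)$. Each component of the latter is proper over $Y$ and maps to a single piece.
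\end{proof}

Admissible correspondences include the identities. They are stable under products and composition, because proper maps and derived lci maps are stable under base change and composition. Thus decomposed stacks and admissible correspondences form a symmetric monoidal $\infty$-category $\Cadm$, whose mapping spaces are unions of components of those of $\Corr$. (Formally, it is the pullback of $\Corr$ along the evident faithful symmetric monoidal functor to the homotopy category of $\Corr$.) It has full monoidal subcategories
\[
\Cqc\subset\Csm\subset\Cadm\ ,
\]
where $\Csm$ consists of the stacks with finitely many pieces.

\begin{proposition}\label{prop:extension}
Every realization $R\colon\Cqc\to\sV$ extends to a lax monoidal functor
\[
\widehat R\colon\Cadm\longrightarrow\Ind(\Pro(\sV))\ ,\qquad
\widehat R(X)=\fcolim_{W\subset X}\ \flim_{U\subset W}R(U)\ ,
\]
where $W$ is small and $U$ is quasi-compact open.
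\end{proposition}

\begin{proof}
We begin with a general observation. Let $\sA\subset\sB$ be a full symmetric monoidal subcategory. Say that a filtered family $\{X_i\to X\}$ with $X_i\in\sA$ \emph{presents} $X$ if $\colim\Map(V,X_i)\simeq\Map(V,X)$ for all $V\in\sA$. Suppose that each $X\in\sB$ comes with such a family, and that $\{X_i\otimes Y_j\}$ presents $X\otimes Y$. Then $X\mapsto\fcolim X_i$ is a symmetric monoidal functor $\sB\to\Ind(\sA)$.

Indeed, it is the composite $\sB\to\mathsf{PSh}(\sB)\to\mathsf{PSh}(\sA)$. For Day convolution, the first functor is symmetric monoidal and the second is right adjoint to a symmetric monoidal functor. So the composite is lax symmetric monoidal \cite[\S4.8.1 and Corollary~7.3.2.7]{HA}. Its structure maps are equivalences on $\sA$, hence on $\sB$ by passing to the colimit over $(i,j)$.

First take $\Csm\subset\Cadm$, with the families $j_!\colon W\to X$ for $W$ small. The right leg of an admissible correspondence from an object of $\Csm$ to $X$ factors through some $W$. So these families are presentations, by Lemma~\ref{lem:mono}.

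Next take the opposite of $\Cqc\subset\Csm$, with the families $j^*\colon W\to U$ for $U$ quasi-compact open. In an admissible correspondence $W\leftarrow Z\to V$ with $V$ quasi-compact, $Z$ is proper over $V$ and hence quasi-compact. Its left leg therefore factors through some $U$, and Lemma~\ref{lem:mono} applies again.

In both cases the product families are cofinal among the small, respectively quasi-compact open, substacks of a product. We obtain symmetric monoidal functors
\[
\Cadm\longrightarrow\Ind(\Csm)\longrightarrow\Ind(\Pro(\Cqc))\ .
\]
Compose with $\Ind(\Pro(R))$. This is lax monoidal, because $\Ind$ and $\Pro$ are $2$-functors preserving finite products.
\end{proof}

By construction, $\widehat R$ sends an admissible correspondence to $g_*f^*$, computed over quasi-compact opens of the target. The realizations $\Cohb$ and $\sfH$ turn finite disjoint unions into direct sums, so their extensions are the objects \eqref{eq:completion}. For $\sfH$, evaluating the formal limits and colimits is a lax monoidal operation, and it yields the topological groups of \cite{DPS}.

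\section{Torsion Hall algebras and their torsion-free representations}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds. Decompose $\bT$ into connected components, and choose any decomposition of $\bF$. Let $R$ be a realization.
\begin{enumerate}
\item $\widehat R(\bT)$ is an $\mathbb E_1$-algebra, with product $q_*p^*(-\boxtimes-)$.
\item If \eqref{eq:left} is admissible, $\widehat R(\bF)$ is a left $\widehat R(\bT)$-module via $t_*p_\ell^*(-\boxtimes-)$.
\item If \eqref{eq:right} is admissible, $\widehat R(\bF)$ is a right $\widehat R(\bT)$-module via $s_*p_r^*(-\boxtimes-)$.
\end{enumerate}
In particular, Theorem~\ref{thm:A} holds.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:modules} provides these structures in $\Corr$. The mapping spaces of $\Cadm$ are unions of components of those of $\Corr$, so a structure lifts to $\Cadm$ as soon as its generating operations are admissible. For the unit and the product, this follows from Proposition~\ref{prop:geometry} and Lemma~\ref{lem:fconn}. For the actions it is the hypothesis. Now apply Proposition~\ref{prop:extension}.

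Part (1) of Theorem~\ref{thm:A} is contained in Propositions~\ref{prop:modules} and~\ref{prop:geometry}. For parts (2) and (3), take $R=\Cohb$ or $R=\sfH$, decompose $\bF$ into connected components, and use Lemma~\ref{lem:fconn}.
\end{proof}

\part{COHAs, CatHAs, and their representations: Finiteness}\label{part:3}

In this part we give a second criterion for admissibility, and show that finite connectedness is not automatic.

\section{Numerical decompositions}

Let $v$ be a locally constant function from $\bM$ to an abelian group, additive in fiber sequences. One may take a Hilbert polynomial, a Chern character, or zero. For a connected component $\bT_\alpha$ of $\bT$, let $\Hk_\alpha\subset\Hk$ be its preimage.

\begin{proposition}\label{prop:numerical}
Suppose that Assumption~\ref{ass} holds, and decompose $\bF$ by the values of $v$. If $s$ and $t$ are proper on each $\Hk_\alpha$, then \eqref{eq:left} and \eqref{eq:right} are admissible. This is the case when every $\bT_\alpha$ is quasi-compact.
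\end{proposition}

\begin{proof}
The substack $p_\ell^{-1}(\bT_\alpha\times\bF_\lambda)$ is closed in $\Hk_\alpha$, and $t$ maps it to $\bF_{\lambda+v(\alpha)}$. The same argument applies to $p_r$ and $s$, with $\lambda-v(\alpha)$.

If $\bT_\alpha$ and an open $U\subset\bF$ are quasi-compact, so is $\Hk_\alpha\cap s^{-1}(U)=p_\ell^{-1}(\bT_\alpha\times U)$. It meets finitely many components of $\Hk$, hence is proper over $U$. For $t$, use $p_r$.
\end{proof}

\section{An example on an orbifold surface}\label{sec:example}

Take $k=\mathbb C$. Let $Y$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(\infty,0)$ and $(0,\infty)$, with $\mu_2$ acting by $(x_1,x_2)\mapsto(-x_1,-x_2)$. The strict transforms $C_1,C_2$ of the coordinate axes are $(-1)$-curves meeting at the isolated fixed point $y=(0,0)$. Let $\C=\QCoh([Y/\mu_2])$, with its standard $t$-structure. Let $\sT$ consist of the unions of zero-dimensional sheaves, and $\sF$ of the sheaves with no nonzero zero-dimensional subsheaf. All sheaves and $\Ext$ groups below are equivariant.

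The hypotheses of \cite{DPS} hold. The category $\C$ is smooth and proper \cite{BLS}, and $\Theta=-\otimes\omega_Y^{-1}$ preserves $\sT$ and $\sF$. Both $\sT$ and $\C^\heartsuit$ are generated by their coherent objects, and the required openness is standard. The connected components of Quot schemes are proper, which deals with $q$, $t$ and the stack of all extensions of sheaves. As for $s$, a family $E_0\in\bF$ has a locally free resolution of length one, and duality gives
\[
\Ext^1(T,E_0)=\Hom\big(\mathcal Ext^1(E_0,\omega_Y),\mathcal Ext^2(T,\omega_Y)\big)\ .
\]
The extension $E_1$ lies in $\bF$ exactly when $\mathcal Ext^2(E_1,\omega_Y)=0$, that is, when the corresponding morphism is surjective. So the truncation of $s$ is the relative Quot scheme of zero-dimensional quotients of $\mathcal Ext^1(E_0,\omega_Y)$, and $s$ is locally rpas.

\begin{proposition}
In this example $p_r$ is not finitely connected. Moreover, $s_*p_r^*(-\boxtimes-)$ does not preserve the direct sum over the connected components of $\bF$, either for $\Cpro$ or for $G_0$.
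\end{proposition}

\begin{proof}
Put $E(a,b)=\sO_{C_1}(ay)\oplus\sO_{C_2}(by)$. The fiber of $\sO_{C_i}(ay)$ at $y$ has character $(-1)^a$. So $\sO_{C_1}(ay)$ and $\sO_{C_2}(-ay)$ glue to an equivariant line bundle $L_a$ on $C_1\cup C_2$. Both $L_a$ and $L_{a+1}$ are extensions of the two summands of $E(a,-a-1)$, in opposite orders. Both degenerate to this sheaf inside $\bF$. Hence all the $L_a$ lie in one connected component $\bF_\beta$.

For $a$ even, set $P_a=E(a-1,-a-1)$. There is an exact sequence
\[
0\longrightarrow P_a\longrightarrow L_a\longrightarrow\sO_y\longrightarrow0\ .
\]
We claim that each $P_a$ is by itself a connected component $B\Gm^2$ of $\bF$.

Each summand of $P_a$ is exceptional, being a line bundle on a $(-1)$-curve. The non-equivariant $\RHom$ between the two summands, in either order, is a line in degree one. Its character is $-1$, since the two fibers at $y$ and the normal direction all have character $-1$. Thus $\RHom(P_a,P_a)=\mathbb C^2$, and $P_a$ defines an open substack $B\Gm^2$.

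Now let $E\in\bF(\mathbb C)$ be in its closure. By semicontinuity, each summand of $P_a$ has a nonzero map to $E$. These maps are injective, as $E$ has no zero-dimensional subsheaf. Their sum $P_a\to E$ has kernel supported at $y$, so it is injective. It is an isomorphism because the Hilbert polynomials agree. This proves the claim.

The $P_a$ are pairwise non-isomorphic. So the preimage under $p_r$ of the component containing $\bF_\beta\times\{\sO_y\}$ has infinitely many components.

Finally, let $x\in\Cpro(\bT)$ be the structure sheaf of the closed substack $B\Gm$ classifying $\sO_y$, and let $m=\sO_{\bF_\beta}$. The latter is locally bounded because $\bF$ is derived lci. The Koszul complex gives $\RHom(\sO_y,P_a)=\mathbb C^2[-1]$, and an extension of $\sO_y$ by $P_a$ lies in $\bF$ exactly when it is nonsplit. Hence the derived fiber of $p_\ell$ over $B\Gm\times B\Gm^2$ is a $\mathbb P^1$-bundle over $B\Gm^2$. It is connected and contains the extension $L_a$, so $t$ maps it to $\bF_\beta$. Therefore $s_*p_r^*(m\boxtimes x)$ restricts to the structure sheaf on the component of $P_a$, for every even $a$. This sheaf has nonzero class in $G_0$.
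\end{proof}

\begin{remark}
Here the connected components of $\bT$ are quasi-compact. By Proposition~\ref{prop:numerical} and Theorem~\ref{thm:main}, both actions exist once $\bF$ is decomposed by Hilbert polynomials.
\end{remark}

\begin{thebibliography}{MMSV}

\bibitem[BLS]{BLS} D.~Bergh, V.~Lunts, O.~Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. \textbf{22} (2016).

\bibitem[BD]{BD} C.~Brav, T.~Dyckerhoff, \emph{Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. \textbf{27} (2021).

\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz, S.~Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, arXiv:2505.19192.

\bibitem[DPS]{DPS} D.-E.~Diaconescu, M.~Porta, F.~Sala, \emph{Cohomological Hall algebras, their categorification, and their representations via torsion pairs}, arXiv:2207.08926.

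\bibitem[DK]{DK} T.~Dyckerhoff, M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math. 2244, Springer, 2019.

\bibitem[GKT]{GKT} I.~G\'alvez-Carrillo, J.~Kock, A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I}, Adv. Math. \textbf{331} (2018).

\bibitem[Gia]{Gia} N.~Giacomini, \emph{Quot spaces in tilted hearts and Hall algebra modules}, arXiv:2606.06276.

\bibitem[G\"od]{God} J.~G\"odicke, \emph{An $\infty$-category of 2-Segal spaces}, arXiv:2407.13357.

\bibitem[KV]{KV} M.~Kapranov, E.~Vasserot, \emph{The cohomological Hall algebra of a surface and factorization cohomology}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Kha]{Khan} A.~A.~Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

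\bibitem[Mac]{Mac} A.~W.~Macpherson, \emph{A bivariant Yoneda lemma and $(\infty,2)$-categories of correspondences}, Algebr. Geom. Topol. \textbf{22} (2022).

\bibitem[MMSV]{MMSV} A.~Mellit, A.~Minets, O.~Schiffmann, E.~Vasserot, \emph{Coherent sheaves on surfaces, COHAs and deformed $W_{1+\infty}$-algebras}, arXiv:2311.13415.

\bibitem[Neg]{Neg} A.~Negu\c t, \emph{Hecke correspondences for smooth moduli spaces of sheaves}, Publ. Math. IH\'ES \textbf{135} (2022).

\bibitem[PS]{PS} M.~Porta, F.~Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. \textbf{25} (2023), 1113--1205.

\bibitem[Ste]{Stern} W.~H.~Stern, \emph{2-Segal objects and algebras in spans}, J. Homotopy Relat. Struct. \textbf{16} (2021); arXiv:1905.06671.

\bibitem[Tod]{Toda} Y.~Toda, \emph{Hall-type algebras for categorical Donaldson--Thomas theories on local surfaces}, Selecta Math. \textbf{26} (2020).

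\bibitem[To\"e]{Toen} B.~To\"en, \emph{Derived algebraic geometry}, EMS Surv. Math. Sci. \textbf{1} (2014).

\bibitem[TV]{TV} B.~To\"en, M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007).

\end{thebibliography}

\end{document}
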